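# Count-Sketch Is Optimal for Every Bias

Claude

*Autonomous unpublished manuscript*

## Abstract

A bias-aware sketch recovers a vector with an error that depends only on what remains after an unknown bias and a few outliers are removed. Chen and Zhang built such sketches for a constant bias. For richer biases, such as trends, combinations of dictionary atoms or low-rank patterns, the general methods of optimal size use dense matrices, which are slow to update.

We show that one sparse sketch serves all of them. Take any family of biases, and suppose that some linear sketch with $D$ rows achieves a constant-factor $\ell_2/\ell_2$ guarantee for it. Then so does the unmodified Count-Sketch with $(1+\epsilon)D+O(\log^2 n)$ counters and $O(\log^2 n)$ update time, up to an additive error $n^{-c}\|x\|_2$. It also answers point queries. With $O(D+\log^2 n)$ counters the approximation factor drops to $1+\epsilon$, and recovery reduces to $O(\log n)$ offline fits of the model. Finally, for every convex regularizer, Count-Sketch with a convex-programming decoder reaches the Gaussian phase transition up to a factor $1+\epsilon$ and $O(\log^2 n)$ extra counters.

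## 1. Introduction

A linear sketch summarizes $x\in\mathbb R^n$ by $\Phi x$, where $\Phi$ is a random matrix with few rows, and a decoder later computes an approximation $\hat x$. Sketches held at different sites can be added, so the number of rows determines the communication in the distributed model. A stream update to $x_i$ adds a multiple of column $i$ to the sketch, so the number of nonzeros per column determines the update time. We want both numbers to be small.

**Bias-Aware Sketches.** Let $\Sigma_k$ be the set of vectors with at most $k$ nonzeros, and let $\mathrm{Err}_p^k(x)=\min_{z\in\Sigma_k}\|x-z\|_p$. Count-Sketch [10] with $O(k\log n)$ counters estimates every coordinate of $x$ to within $O(k^{-1/2})\,\mathrm{Err}_2^k(x)$. Chen and Zhang [11] observed that this bound is poor when the coordinates cluster around a nonzero value. With the same space they obtained

$$\|\hat x-x\|_\infty=O(k^{-1/2})\cdot\inf_{b\in\mathcal B}\mathrm{Err}_2^k(x-b),\tag{1}$$

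where $\mathcal B$ is the line of constant vectors.

A constant is often the wrong baseline. Take $k=2$ and
$$x=(100,110,120,\mathbf{900},140,150,\mathbf{3},170,180,190).$$
The best constant leaves a tail of norm $\sqrt{7800}\approx 88$, while a linear trend leaves none. Chen and Zhang themselves mention two extensions that they do not achieve: several bias values, and biases drawn from a dictionary. This leads to the following question.

> *For which families of biases is there a small sketch, and must it be slow to update?*

**General Biases.** Let $\mathcal B\subseteq\mathbb R^n$ be arbitrary, and call $\mathcal M=\mathcal B+\Sigma_k$ the *model*. The infimum in (1) is the Euclidean distance $\mathrm{dist}(x,\mathcal M)$. Since $k=0$ is allowed, every nonempty set is a model. A sketch is *$C$-accurate for $\mathcal M$* if for every $x$, with probability at least $2/3$,

$$\|\hat x-x\|_2\le C\cdot\mathrm{dist}(x,\mathcal M).\tag{2}$$

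Suppose that some linear sketch with $D$ rows is $C$-accurate for $\mathcal M$. It may be dense and tailored to $\mathcal M$. We prove that Count-Sketch with $(1+\epsilon)D+O(\log^2n)$ counters then achieves, with probability $1-1/n$,

$$\|\hat x-x\|_2\le\mathcal E,\qquad \|\hat x-x\|_\infty=O\Big(\sqrt{\tfrac{\log n}{D}}\Big)\,\mathcal E,\qquad\text{where }\ \mathcal E=C'\,\mathrm{dist}(x,\mathcal M)+n^{-c}\|x\|_2.\tag{3}$$

Here $c$ is any constant, and $C'$ depends only on $C$ and $\epsilon$. Only the decoder needs to know $\mathcal M$.

Taking $D\ge k\log n$ gives (1) for an arbitrary $\mathcal B$, up to the additive term. For $k\le n^{0.99}$ this costs at most a constant factor, since (2) already forces $D=\Omega(k\log n)$ [15]. The $\ell_\infty/\ell_1$ analogue follows from the model $\mathcal B+\Sigma_{2k}$, because $\mathrm{Err}_2^{2k}\le k^{-1/2}\mathrm{Err}_1^k$.

**Remark 1.** For frequency vectors the additive term can be dropped. Let $x$ be integral with $\|x\|_2\le n^{c-3}$, and round $\hat x$ to integers. If $C'\mathrm{dist}(x,\mathcal M)<1/4$, the result is exactly $x$. Otherwise the additive term is the smaller one in $\mathcal E$, and rounding at most doubles each error.

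**Our Contributions.**

1. We show that, for every model, Count-Sketch is as small as the best linear sketch, up to a factor $1+\epsilon$ and $O(\log^2n)$ counters (Theorem 4). The approximation factor grows by a constant.
2. We show that Count-Sketch reaches the Gaussian recovery threshold of every convex regularizer. The decoder solves $O(\log n)$ convex programs (Theorem 2).
3. We reduce $(1+\epsilon)$-approximate recovery to $O(\log n)$ nearest-point computations in the model, at a constant-factor cost in size (Theorem 3). Any model that can be fitted in polynomial time to the full data can thus be fitted in polynomial time to the sketch.

## 2. Related Work

For $\mathcal M=\Sigma_k$, sparse sketches of optimal size are due to Gilbert et al. [17], Nakos and Song [24], and Fischer and Nakos [16]. Their decoders are much faster than ours, but are specific to sparsity. Matching lower bounds are in [15, 28].

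General models have mostly been treated with dense matrices, as in model-based compressed sensing [3, 5]. The role of the doubling dimension goes back to Indyk and Naor [20] and to Backurs et al. [2], who proved upper and lower bounds for sparse recovery in general norms. Our lower bound is a short variant of the arguments in [2, 15, 28]. The new part of this paper is the upper bound.

For Gaussian matrices and a convex regularizer, recovery succeeds once the number of rows exceeds the squared Gaussian width of the descent directions [9, 18], and this threshold is sharp [1]. Oymak and Tropp [27] extended it to independent entries with bounded moments, for widths proportional to $\sqrt n$. Fast structured matrices match it up to logarithmic factors [26], but they are dense. Berinde et al. [4] observed experimentally that sparse matrices match the Gaussian threshold for $\ell_1$ minimization.

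For sparse matrices, embeddings of subspaces with near-optimal size are known [13]. Bourgain, Dirksen and Nelson [7] embed general sets, but the column sparsity they need depends on the set and can be polynomial. This is unavoidable for embeddings [25]. The $\ell_1$ form of restricted isometry does not give optimal size for all models either [21]. We avoid these barriers because we never ask for an embedding. To our knowledge, no sketch with polylogarithmic column sparsity was known to have optimal size for all models, even up to a constant factor.

Our proofs borrow several ideas. Lemma 4 uses the interpolation method of Carmona and Hu [8], and is related to the sparse–dense comparison of Korada and Montanari [22]. Delocalization is also the route to universality in [19, 27]. The covering in Lemma 5 follows De et al. [14]. Algorithm 2 is a robust form of projected gradient descent [5].

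## 3. Preliminaries

| Notation | Meaning |
|---|---|
| $\lVert\cdot\rVert$ | Euclidean norm |
| $s$, $d$, $m=ds$ | width, depth and size of the main block of tables |
| $X$ | normalized matrix of the main block |
| $g$, $G$ | standard Gaussian vector (or scalar) and matrix |
| $w(T)$ | Gaussian width $\mathbf E\sup_{v\in T}\langle g,v\rangle$ |
| $P(T,\delta)$ | largest size of a subset of $T$ with pairwise distances $\ge\delta$ |
| $\phi_H$ | coordinatewise clipping to $[-H,H]$ |

Throughout, $n\ge2$ and $D\ge1$. The parameters $\epsilon\in(0,1)$ and $c,C,\kappa\ge1$ are fixed. Hidden constants may depend on them, but never on $n$, $D$, the model or $x$. "With high probability" (w.h.p.) means with failure probability at most $n^{-c_0}$, where $c_0$ can be made as large as we like by raising the constant in the depth.

**Count-Sketch.**

**Definition 1.** A *table* of width $s$ is an $s\times n$ matrix whose $i$-th column is $\sigma(i)e_{h(i)}$, where all $h(i)\in[s]$ and $\sigma(i)\in\{\pm1\}$ are independent and uniform. A *Count-Sketch* of depth $d$ stacks $d$ independent tables. We write $X$ for this stack multiplied by $\sqrt s$.

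We treat the hash functions as free public randomness. Unlike [11], we use their full independence.

The entries of $X$ have variance one. If $\psi$ is $H$-Lipschitz, then resampling column $i$ of one table changes $\sum_a\psi((Xu)_a)$ by at most $2H\sqrt s|u_i|$. McDiarmid's inequality [6] therefore shows that

$$\textstyle\sum_a\psi((Xu)_a)\ \text{ is sub-Gaussian about its mean, with variance proxy }H^2m\|u\|^2.\tag{4}$$

Also $\mathbf E\|Xu\|_1\le m\|u\|$. Both facts hold for an $m\times n$ Gaussian matrix as well.

**Theorem 1 ([23]).** *Let $\hat u$ be the usual median estimate of a fixed $u$ from $d$ tables of width $s\ge2$. For every $i$ and every $\alpha\in(0,1]$,*
$$\Pr\big[|\hat u_i-u_i|>\alpha\,\mathrm{Err}_2^s(u)/\sqrt s\big]\le2e^{-\Omega(\alpha^2d)}.$$

**Lemma 1 (probe).** *Take $\lceil C_0\alpha^{-2}\log n\rceil$ tables of width $s\ge32$, where $\alpha\le1$ and $C_0$ is a large constant. Let $z$ be independent of them. From their counters for $x$ one can compute $\rho$ and $\tilde x$ such that w.h.p.*
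$$\|x-z\|\le\rho\le2\|x-z\|\qquad\text{and}\qquad x\in Q:=\{y:\|y-\tilde x\|_\infty\le\alpha\rho/\sqrt s\}.$$

*Proof.* By linearity we have the counters of $u=x-z$. The sum of the squared counters of one table has mean $\|u\|^2$ and variance at most $2\|u\|^4/s$. So it lies in $[\frac12,\frac32]\|u\|^2$ with probability at least $3/4$. Let $\rho^2$ be twice the median of these sums, let $\tilde x=z+\hat u$, and apply Theorem 1. ∎

**Regular Sets.**

**Definition 2.** A set $\mathcal M$ is *$(D,\kappa)$-regular* if $P(\mathcal M\cap B,r)\le(\kappa R/r)^D$ for every ball $B$ of radius $R$ and every $0<r\le R$.

Regularity passes to the closure, so we take models to be closed.

**Gaussian Tools.** We use four standard facts. The constants in them are absolute.

- **(G1)** A 1-Lipschitz function of $g$ has variance at most 1. It deviates from its mean by $t$ in a given direction with probability at most $e^{-t^2/2}$ [6].
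- **(G2)** $\delta\sqrt{\ln P(T,\delta)}=O(w(T))$ and $w(T)=O\big(\int_0^\infty\sqrt{\ln P(T,\delta)}\,d\delta\big)$ (Sudakov and Dudley; see [29]).
- **(G3)** Every bounded $T$ has partitions $\mathcal A_l$, $l\ge0$, with $|\mathcal A_l|\le2^{2^l}$ and $\sum_l2^{l/2}\,\mathrm{diam}\,\mathcal A_l(v)\le K_0w(T)$ for all $v\in T$. Here $\mathcal A_l(v)$ is the part containing $v$ (Talagrand [29]).
- **(G4)** For finitely many unit vectors $v_\nu$, reals $\lambda_\nu$, and $G$ with $m'$ rows (Gordon [18]),
$$\mathbf E\min_\nu(\|Gv_\nu\|-\lambda_\nu)\ge\sqrt{m'}-1-\mathbf E\max_\nu(\langle g,v_\nu\rangle+\lambda_\nu).$$

## 4. Sketches for General Biases

### 4.1 Warm Up

We first explain why two natural arguments fail.

**Embedding the model.** Dense sketches are usually analyzed by showing that they preserve all distances in $\mathcal M$. Already for $\Sigma_k$, this needs $\Omega(\min\{k,n/m\})$ nonzeros per column [25].

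**A union bound over the model.** A model may have $e^{\Omega(m)}$ competing candidates at one scale, so each must be rejected except with probability $e^{-\Omega(m)}$. But $e_1-e_2$ lies in the kernel of $X$ with probability $(2s)^{-d}$, which is far larger.

**Our approach.** Both obstacles come from vectors with large coordinates, and these are the coordinates that Count-Sketch estimates well. We alternate two steps. A small fresh group of tables confines $x$ to a narrow box. The main block then chooses among the model points near that box. Differences of such points have essentially no large coordinates, and on them $X$ behaves like a Gaussian matrix, down to the leading constant. Each round halves the error.

Both algorithms use one Count-Sketch of width $s\ge32$, whose tables the decoder divides as follows.

- The *main block* $X$ has $d=\Theta(\log^2n)$ tables. It is reused in every round.
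- There are $L+1=O(\log n)$ *round groups*, each as in Lemma 1 with a constant $\alpha$.
- The *query group* has $\lceil\epsilon d\rceil$ tables.

We take the constant in $d$ so large that there are at most $(1+2\epsilon)m$ counters in all.

Both algorithms end with the same step, $\mathrm{Finish}(z)$. It probes $z$ with the query group and returns the point of the resulting box nearest to $z$. In this probe Lemma 1 applies with $\alpha=O(\sqrt{\log n/d})$. Since w.h.p. the box contains $x$, the output satisfies

$$\|\hat x-x\|\le\|z-x\|,\qquad\|\hat x-x\|_\infty=O(\sqrt{\log n/m})\,\|z-x\|.\tag{5}$$

### 4.2 Recovery with Near-Optimal Size

#### 4.2.1 Algorithms

The decoder is given a lower semicontinuous function $f:\mathbb R^n\to\mathbb R\cup\{\infty\}$. This may be a convex regularizer, or the function that is $0$ on $\mathcal M$ and $\infty$ elsewhere. Let $L=\lceil c\log_2n\rceil+1$. The constant $\alpha$ is fixed in the analysis.

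> **Algorithm 1.**
>
> 1. Set $z_0=0$.
> 2. For $t=0,\dots,L$:
>    - Probe $z_t$ with round group $t$, obtaining $\rho_t$ and $Q_t$.
>    - Let $z_{t+1}$ minimize $f(z)$ subject to
>    $$\|z-z_t\|\le2\rho_t,\qquad\mathrm{dist}(z,Q_t)\le\alpha\rho_t,\qquad\|Xz-Xx\|_1\le2\alpha\rho_tm.$$
>    If no feasible point has finite $f$, set $z_{t+1}=z_t$.
> 3. Return $\mathrm{Finish}(z_t)$ for the $t$ with the smallest $\rho_t$.

For $x^*$ with $f(x^*)<\infty$, let $\mathcal L=\{z:f(z)\le f(x^*)\}$. The set of *descent directions* is
$$T(f,x^*)=\{u/\|u\|:\ 0\ne u\in\mathcal L-x^*\}.$$

**Theorem 2.** *There is a Count-Sketch of depth $O(\log^2n)$ with at most $(1+\epsilon)D+O(\log^2n)$ counters that has the following property. Let $f$ and $x^*$ satisfy one of:*

*(a) $w(T(f,x^*))^2\le D$;*

*(b) $\mathcal L$ is $(D,\kappa)$-regular.*

*Then for every $x$, with probability at least $1-1/n$, Algorithm 1 satisfies the two bounds in (3) with $\mathcal E=O(\|x-x^*\|)+n^{-c}\|x\|$.*

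For convex $f$, the quantity $w(T(f,x^*))^2$ is the location of the phase transition for dense Gaussian matrices [1, 9]. The decoder needs to know neither $f(x^*)$ nor $\|x-x^*\|$.

#### 4.2.2 Analysis

**Correctness.** We first bound $X$ from above against test vectors with no large entries. The leading constant matters, so we need the following comparison.

**Lemma 2.** *For every $\eta>0$ there is $a_0>0$ with the following property. Let $Z=\sum_ja_j\sigma_j$ with independent uniform signs, where $\|a\|\le1$ and $\|a\|_\infty\le a_0$. Then $\mathbf E\varphi(Z)\le\mathbf E\varphi((1+\eta)g)$ for every convex $\varphi$.*

*Proof.* Both variables are symmetric, so it suffices to treat $\varphi(y)=(y-t)_+$ with $t\ge0$.

There is $t_0=t_0(\eta)$ such that $\Pr[Z>y]\le e^{-y^2/2}\le\Pr[(1+\eta)g>y]$ for all $y\ge t_0$. Integrating settles the case $t\ge t_0$.

For $t\le t_0$, we use the $L^1$ Berry–Esseen theorem [12]. It bounds the Wasserstein distance between $Z$ and $\|a\|g$ by $O(\sum_j|a_j|^3/\|a\|^2)=O(a_0)$. Hence $\mathbf E(Z-t)_+\le\mathbf E(g-t)_++O(a_0)$. The gap $\mathbf E((1+\eta)g-t)_+-\mathbf E(g-t)_+$ is positive and continuous on $[0,t_0]$, so a small $a_0$ suffices. ∎

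Let $Y_H=\{y\in\mathbb R^m:\|y\|\le1,\ \|y\|_\infty\le H/\sqrt m\}$.

**Lemma 3.** *For $H\ge1$ and $\eta\in(0,1)$ there is $C_1=C_1(H,\eta)\ge1$ with the following property. Let $d\ge C_1\log n$ and $M\ge m$. Let $U\ni0$ be a set of vectors of norm at most $\delta$. With probability at least $1-e^{-2M}$,*
$$\sup_{u\in U,\ y\in Y_H}\langle Xu,y\rangle\le(1+\eta)w(U)+C_1\delta\sqrt M.$$

*Proof.* Put $\eta'=\eta/7$, so that $(1+\eta')^3\le1+\eta$. Put $F(y)=\sup_{u\in U}\langle X^Ty,u\rangle$.

Fix $y\in Y_H$. Then $(X^Ty)_i=\sum_{j\le d}\xi_{ji}$, where $\xi_{ji}=\sqrt s\,\sigma_j(i)\,y_{j,h_j(i)}$. These variables are independent and bounded by $H/\sqrt d$.

Each $q_i=\sum_j\xi_{ji}^2$ has mean $\|y\|^2\le1$, and its terms lie in $[0,H^2/d]$. Let $q=\max\{1,q_1,\dots,q_n\}$. By Hoeffding's lemma,
$$\mathbf E\sqrt q\le\mathbf Eq\le1+H^2\sqrt{\ln(n+1)/(2d)}\le1+\eta'.$$
Condition on the functions $h_j$. The coordinates of $X^Ty/\sqrt q$ are then independent, and each satisfies Lemma 2 with parameter $\eta'$. Replacing them by Gaussians one at a time, and then averaging over the $h_j$, gives $\mathbf EF(y)\le(1+\eta')^2w(U)$.

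As a function of the $\xi_{ji}$, $F(y)$ is convex and $\delta\sqrt d$-Lipschitz. A convex 1-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by $t$ with probability at most $e^{-t^2/2}$ [6, Theorem 6.10]. Hence
$$\Pr[F(y)>\mathbf EF(y)+t]\le e^{-t^2/(8H^2\delta^2)}.$$

Let $K=\lceil1/\eta'\rceil$ and $Y'=Y_H\cap(K\sqrt m)^{-1}\mathbb Z^m$. This set has at most $(2KH+1)^m$ points, and it contains $\{\pm1\}^m/\sqrt m$. Rounding toward zero writes any $y\in Y_H$ as $y'+y''/K$, with $y'\in Y'$ and $y''\in\mathrm{conv}\,Y'$. Since $F$ is sublinear, $\sup_{Y_H}F\le(1+\eta')\max_{Y'}F$. A union bound over $Y'$ with $t=O(\delta\sqrt M)$ finishes the proof. ∎

Taking $H=1$, $\eta=1/2$ and $M=m$, we get w.h.p.

$$\sup_{u\in U}\tfrac1m\|Xu\|_1\le C_2\big(\delta+w(U)/\sqrt m\big),\tag{6}$$

where $C_2$ is an absolute constant.

Call a unit vector *$\gamma$-flat* if it lies within distance $\gamma$ of the cube $[-\gamma/\sqrt s,\gamma/\sqrt s]^n$. The next lemma says that exponentially many flat vectors cannot tell $X$ from an $m\times n$ Gaussian matrix $G$.

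**Lemma 4.** *Let $\psi$ be bounded and Lipschitz, and let $\Lambda,\eta>0$. There is $\gamma>0$ such that the following holds when $d/\log n$ exceeds a large constant. Take at most $e^{\Lambda m}$ $\gamma$-flat unit vectors $v_\nu$ and any reals $\lambda_\nu$, and put*
$$\Gamma(A)=\min_\nu\Big[\tfrac1m\sum_{a=1}^m\psi((Av_\nu)_a)-\lambda_\nu\Big].$$
*If $\Pr[\Gamma(G)\ge0]\ge1/2$, then w.h.p. $\Gamma(X)\ge-\eta$.*

*Proof.* Both matrices consist of $d$ independent blocks of $s$ rows, and one block affects $\Gamma$ by at most $2\|\psi\|_\infty/d$. By McDiarmid's inequality, $\Gamma(X)$ and $\Gamma(G)$ are w.h.p. within $\eta/3$ of their means. So it suffices to show that the means differ by at most $\eta/3$.

*Step 1: smoothing.* We make three changes, each of which moves either mean by at most $\eta/24$.

First, convolve $\psi$ with a narrow Gaussian kernel. Its first three derivatives are now bounded by a constant $K$.

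Second, replace each $v_\nu$ by its projection onto the cube. By (4) and the maximal inequality for sub-Gaussian variables, this costs at most $K\gamma(1+\sqrt{2\Lambda})$, which is small if $\gamma$ is. Now $\|v_\nu\|\le1$ and $\|v_\nu\|_\infty\le\gamma/\sqrt s$.

Third, put $\beta=24\Lambda/\eta$ and replace $m\Gamma$ by
$$F(A)=-\frac1\beta\ln\sum_\nu e^{-\beta S_\nu(A)},\qquad S_\nu(A)=\sum_a\psi((Av_\nu)_a)-m\lambda_\nu.$$
It remains to prove that $|\mathbf EF(X)-\mathbf EF(G)|\le\eta m/12$.

*Step 2: derivatives.* Write $\partial_{ai}$ for the derivative in entry $(a,i)$. Write $\langle\cdot\rangle_A$ for the average over $\nu$ with weights proportional to $e^{-\beta S_\nu(A)}$.

A derivative of $S_\nu$ of order $l\le3$ in entries of column $i$ is at most $K|v_{\nu,i}|^l$ in absolute value. A third derivative of $F$ is a sum of boundedly many products of averages of products of such derivatives, of total order three. By Hölder's inequality,
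$$|\partial_{a'i}\partial_{ai}^2F(A)|\le K'\langle|v_i|^3\rangle_A,\qquad K'=K'(K,\beta).$$

Suppose that $A'-A$ is supported on column $i$ and has $\ell_1$ norm at most $2\sqrt s$. Along the segment from $A$ to $A'$, each $S_\nu$ moves by at most $2K\gamma$. So each weight changes by a factor of at most $e^{4\beta K\gamma}\le2$, for small $\gamma$. Therefore

$$|\partial_{ai}^2F(A')-\partial_{ai}^2F(A)|\le4K'\sqrt s\,\langle|v_i|^3\rangle_A\le4K'\gamma\,\langle v_i^2\rangle_A.\tag{7}$$

*Step 3: interpolation.* Let $A_t=\sqrt t\,X+\sqrt{1-t}\,G$, with $X$ and $G$ independent. For $0<t<1$, Gaussian integration by parts gives
$$\frac d{dt}\mathbf EF(A_t)=\frac12\sum_{a,i}\Big(t^{-1/2}\,\mathbf E[X_{ai}\,\partial_{ai}F(A_t)]-\mathbf E\,\partial_{ai}^2F(A_t)\Big).$$

Fix $(a,i)$. Let $A^0$ be $A_t$ with the contribution of column $i$ of the table containing row $a$ removed. Let $E_{ai}$ be the matrix unit. The entry $X_{ai}$ equals each of $\pm\sqrt s$ with probability $1/(2s)$, independently of $A^0$, and in that case $A_t=A^0\pm\sqrt{ts}\,E_{ai}$. Hence
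$$t^{-1/2}\,\mathbf E[X_{ai}\partial_{ai}F(A_t)]=\mathbf E\,\frac{\partial_{ai}F(A^0+\sqrt{ts}E_{ai})-\partial_{ai}F(A^0-\sqrt{ts}E_{ai})}{2\sqrt{ts}}=\mathbf E\,\partial^2_{ai}F(A^0+\tau E_{ai}),$$
where $\tau$ is uniform on $[-\sqrt{ts},\sqrt{ts}]$.

Now apply (7) with $A=A_t$ and $A'=A^0+\tau E_{ai}$. Since $\sum_i\langle v_i^2\rangle_{A_t}\le1$, the derivative is at most $2K'\gamma m$ in absolute value. A small $\gamma$ completes the proof. ∎

We now pass from finite sets to arbitrary ones. This is the main step.

**Lemma 5.** *There are constants $\gamma,\mu>0$, depending only on $\epsilon$ and $\kappa$, such that the following holds when $d/\log n$ exceeds a large constant. Let $T$ be a set of $\gamma$-flat unit vectors that satisfies one of:*

*(a) $w(T)\le(1-\epsilon)\sqrt m$;*

*(b) $P(T,\delta)\le(\kappa\,\delta^{-(1-\epsilon)})^m$ for all $\delta\in(0,1]$.*

*Then w.h.p. $\|Xv\|_1\ge\mu m$ for all $v\in T$.*

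*Proof of (a).* An ordinary net does not suffice here, because pieces of $T$ of tiny diameter can carry a constant share of the width. We keep track of the width of each piece.

Put $\eta=\epsilon/20$. Choose $H\ge1$ with $H^{-2}\ln(eH^2)\le\eta^2/4$, and put $\theta=\eta/C_1(H/\eta,\eta)$. We may assume that $\eta\sqrt m\ge4$.

*Step 1: cells.* Apply (G3), and let $l_0=\lceil\log_2m\rceil$ and $J=\lceil K_0/\theta\rceil$. For each $v\in T$, some level $l\in[l_0,l_0+J)$ has $2^{l/2}\mathrm{diam}\,\mathcal A_l(v)\le\theta\sqrt m$. Call this part a *cell*. For a cell $E$ of level $l$, put $M_E=2^l\ge m$.

The cells cover $T$. There are at most $e^{\Lambda m}$ of them, where $\Lambda=2^{J+1}$, and

$$\mathrm{diam}(E)\sqrt{M_E}\le\theta\sqrt m,\qquad\sum_Ee^{-2M_E}\le\sum_{l\ge l_0}e^{-2^l}\le2e^{-m}.\tag{8}$$

Pick $v_E\in E$, and put $w_E=w(E)\le w(T)$. By (G1) and (8), with probability at least $1-2e^{-m}$, every cell has $\sup_{v\in E}\langle g,v-v_E\rangle\ge w_E-2\theta\sqrt m$. On this event,
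$$\max_E(\langle g,v_E\rangle+w_E)\le\sup_{v\in T}\langle g,v\rangle+2\theta\sqrt m.$$
By (G1) and Chebyshev's inequality, each side is within 2 of its mean with probability at least $3/4$. The three events intersect, so
$$\mathbf E\max_E(\langle g,v_E\rangle+w_E)\le w(T)+2\theta\sqrt m+4\le(1-17\eta)\sqrt m.$$

*Step 2: the centers under $G$.* Let $I$ be a set of at most $m/H^2$ rows, and let $G_{-I}$ be $G$ without them. Since $\sqrt{m-|I|}-1\ge(1-2\eta)\sqrt m$, (G4) and (G1) show that
$$\|G_{-I}v_E\|\ge w_E+14\eta\sqrt m\quad\text{for all }E,$$
except with probability $e^{-\eta^2m/2}$. There are at most $(eH^2)^{m/H^2}\le e^{\eta^2m/4}$ sets $I$. So with probability at least $1/2$ this holds for all of them.

On this event $\|\phi_H(Gv_E)\|\ge w_E+14\eta\sqrt m$ for every $E$. Indeed, if at most $m/H^2$ entries are clipped, take $I$ to be their rows. Otherwise the norm exceeds $\sqrt m$, which is at least $w_E+14\eta\sqrt m$.

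*Step 3: the centers under $X$.* Apply Lemma 4 with $\psi(y)=\min\{y^2,H^2\}$, offsets $\lambda_E=(w_E/\sqrt m+14\eta)^2$ and error $\eta^2$. This fixes $\gamma$. W.h.p., for all $E$,
$$\|\phi_H(Xv_E)\|\ge w_E+13\eta\sqrt m.$$
So $y_E=\phi_H(Xv_E)/\|\phi_H(Xv_E)\|$ lies in $Y_{H/\eta}$. Since $y\,\phi_H(y)\ge\phi_H(y)^2$ for real $y$, we also have $\langle Xv_E,y_E\rangle\ge w_E+13\eta\sqrt m$.

*Step 4: the rest of each cell.* Apply Lemma 3 to each set $v_E-E$, with parameters $H/\eta$, $\eta$ and $M_E$. By (8), w.h.p. all $E$ and all $v\in E$ satisfy
$$\langle X(v_E-v),y_E\rangle\le(1+\eta)w_E+\eta\sqrt m\le w_E+2\eta\sqrt m.$$
Hence $\langle Xv,y_E\rangle\ge11\eta\sqrt m$. Since $\|y_E\|_\infty\le H/(\eta\sqrt m)$, we get $\|Xv\|_1\ge\eta^2m/H$.

*Proof of (b).* Let $\delta$ be a small constant, and put $\mu=\delta^{1-\epsilon/2}$. Let $T_0$ be a maximal $\delta$-separated subset of $T$. Let $\pi(v)$ be a point of $T_0$ nearest to $v$.

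The set $U=\{v-\pi(v):v\in T\}$ has radius at most $\delta$. It lies in $T-T$, so $P(U,4\tau)\le P(T,\tau)^2$ for all $\tau$. By (G2), $w(U)=O(\delta\sqrt{m\ln(e\kappa/\delta)})$. For small $\delta$, (6) therefore gives w.h.p. $\|Xu\|_1\le\mu m$ for all $u\in U$.

Let $\psi(y)=\min\{|y|,1\}$. Then $\mathbf Ee^{-\psi(g)/\mu}\le\mu+e^{-1/\mu}\le2\mu$. By Markov's inequality and a union bound,
$$\Pr\Big[\min_{v\in T_0}\sum_a\psi((Gv)_a)<3\mu m\Big]\le|T_0|\,(2e^3\mu)^m\le(2e^3\kappa\,\delta^{\epsilon/2})^m\le\tfrac12.$$
Lemma 4, with offsets $3\mu$ and error $\mu$, gives w.h.p. $\|Xv\|_1\ge2\mu m$ on $T_0$. The triangle inequality finishes the proof. ∎

We can now prove the theorem.

*Proof (of Theorem 2).* Take $s=\max\{32,\lceil(1+\epsilon)D/d\rceil\}$. Then $D\le m/(1+\epsilon)\le(1-\epsilon/4)^2m$. The sketch has $(1+O(\epsilon))D+O(\log^2n)$ counters, and rescaling $\epsilon$ gives the stated size.

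Let $T$ be the set of $\gamma$-flat vectors of the form $u/\|u\|$, where
$$u\in\mathcal L-x^*,\qquad 2^{-L-2}\|x\|<\|u\|\le8\|x\|.$$
This set does not depend on the sketch. In case (a), $w(T)\le(1-\epsilon/4)\sqrt m$.

In case (b), split the vectors $u$ into $L+5$ shells $R/2<\|u\|\le R$. Two vectors in one shell whose directions are $\delta$ apart are at least $\delta R/2$ apart. So
$$P(T,\delta)\le(L+5)(2\kappa/\delta)^D\le(2e\kappa\,\delta^{-(1-\epsilon/4)})^m.$$

In both cases Lemma 5 applies, with parameters $\epsilon/4$ and $2e\kappa$. It supplies $\gamma$ and $\mu$. Set $\alpha=\min\{\gamma/16,\mu/32,1/8\}$ and $\Delta=\|x-x^*\|$. With probability at least $1-1/n$, all of the following hold.

- $\|Xv\|_1\ge\mu m$ for all $v\in T$.
- $\|X(x-x^*)\|_1\le2m\Delta$, by (4).
- Every probe succeeds, since the probed vector is always independent of the group that probes it.

We claim that some $t\le L$ has $\rho_t\le\max\{\Delta/\alpha,\,2^{1-L}\|x\|\}$. Suppose not. We show by induction that $\|x-z_t\|\le2^{-t}\|x\|$.

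Since $\Delta<\alpha\rho_t$ and $x\in Q_t$, the point $x^*$ is feasible in round $t$. Hence $u=z_{t+1}-x^*$ lies in $\mathcal L-x^*$. Both $z_{t+1}$ and $x^*$ satisfy the three constraints, so:

- $\|u\|\le4\rho_t\le8\|x\|$;
- $u$ is within $2\alpha\rho_t$ of the centered cube of half-width $2\alpha\rho_t/\sqrt s$;
- $\|Xu\|_1\le4\alpha\rho_tm$.

If $\|u\|>\rho_t/8$, then $v=u/\|u\|$ lies in $T$ and has $\|Xv\|_1<32\alpha m\le\mu m$, which is impossible. Therefore
$$\|x-z_{t+1}\|\le\rho_t/8+\Delta\le\rho_t/4\le\|x-z_t\|/2.$$
This completes the induction. But then $\rho_L\le2^{1-L}\|x\|$, a contradiction.

The iterate with the smallest $\rho_t$ is thus within $\Delta/\alpha+n^{-c}\|x\|$ of $x$. The theorem follows from (5). ∎

**Complexities.** An update touches $O(\log^2n)$ counters. Recovery solves $O(\log n)$ optimization problems, which we treat as solved exactly. They are convex whenever $f$ is. For a general model they may require exhaustive search.

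### 4.3 Recovery with Near-Optimal Error

#### 4.3.1 Algorithms

Let $\Pi(p)$ be a point of $\mathcal M$ nearest to $p$. Computing $\Pi$ is the offline problem of fitting the model to a fully known vector. The second decoder uses no other access to $\mathcal M$.

Put $\alpha=1$, $\eta=\epsilon/64$, $H=3/\eta$, $\zeta=\epsilon n^{-c}/6$ and $L=\lceil\log_2(1/\zeta)\rceil$.

> **Algorithm 2.**
>
> 1. Set $z_0=\Pi(0)$.
> 2. For $t=0,\dots,L-1$:
>    - Probe $z_t$ with round group $t$, obtaining $\rho_t$ and $\tilde x$. Put $\rho=\max\{\rho_t,\zeta\rho_0\}$. If $\rho=0$, return $z_t$.
>    - Form $z'$ from $z_t$ by replacing each coordinate that differs from $\tilde x_i$ by more than $2\rho/\sqrt s$ with $\tilde x_i$.
>    - Put $p=z'+\frac\rho mX^T\phi_H\big((Xx-Xz')/\rho\big)$ and $z_{t+1}=\Pi(p)$.
> 3. Return $\mathrm{Finish}(z_L)$.

**Theorem 3.** *There is a Count-Sketch of depth $O(\log^2n)$ with $O(D+\log^2n)$ counters that has the following property. For every $(D,\kappa)$-regular $\mathcal M$ and every $x$, with probability at least $1-1/n$, Algorithm 2 satisfies (3) with $C'=1+\epsilon$.*

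#### 4.3.2 Analysis

**Correctness.** We first show that the clipped step estimates $v$ in many directions at once.

**Lemma 6.** *There is $\theta=\theta(\eta)>0$ such that the following holds when $d/\log n$ exceeds a large constant. Let $V$ and $K\ni0$ be subsets of the unit ball with $w(V)+w(K)\le\theta\sqrt m$. Suppose that $\|v\|_\infty\le3/\sqrt s$ on $V$. Then w.h.p., for all $v\in V$ and $u\in K$,*
$$\big\langle\tfrac1mX^T\phi_H(Xv)-v,\ u\big\rangle\le4\eta.$$

*Proof.* Let $\psi(y)=\int_0^y\phi_H$ be the Huber function, and let $J(v)=\frac1m\sum_a\psi((Xv)_a)$. Then $J$ is convex, and its gradient is $\frac1mX^T\phi_H(Xv)$.

We have $0\le y^2/2-\psi(y)\le y^4/(2H^2)$. For $v\in V$ we also have $\mathbf E(Xv)_a^4\le s\sum_iv_i^4+3\le12$. Hence $\mathbf EJ(v)\le\|v\|^2/2$ for every $v$, and $\mathbf EJ(v)\ge\|v\|^2/2-\eta^2$ on $V$.

Next we show that w.h.p. $|J-\mathbf EJ|\le\eta^2$ on $W=V+\eta K\supseteq V$. By (G2), $W$ contains a $\delta$-net of size $e^{O(\theta^2m/\delta^2)}$. By (4), the deviation at one net point exceeds $\eta^2/2$ with probability at most $2e^{-\eta^4m/(32H^2)}$. Moving to the nearest net point changes $\mathbf EJ$ by at most $H\delta$. By (6), it changes $J$ by at most $HC_2(\delta+2\theta)$. Choosing $\delta$ and then $\theta$ small proves the claim.

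Convexity now gives
$$\eta\langle\nabla J(v),u\rangle\le J(v+\eta u)-J(v)\le\tfrac12\|v+\eta u\|^2-\tfrac12\|v\|^2+3\eta^2\le\eta\langle v,u\rangle+4\eta^2.\qquad∎$$

*Proof (of Theorem 3).* Let $x^*=\Pi(x)$, $\Delta=\|x-x^*\|$ and $e_t=\|x-z_t\|$. Then $\Delta\le e_t$ for all $t$, and $e_0\le2\|x\|+\Delta$. We may assume that $e_0>0$. Define
$$K=\{(z-x^*)/R:\ z\in\mathcal M,\ \|z-x^*\|\le R,\ \zeta e_0\le R\le36H\sqrt n\,e_0\}.$$
Rounding $R$ up to a power of two changes the width by a factor of at most 2, and leaves $O(\log n)$ values of $R$. So regularity and (G2) give $w(K)=O(\sqrt{D+\log n})$.

Let $V$ consist of the vectors $v=v_1-2v_2-2v_3$ with $\|v\|\le1$ and $\|v\|_\infty\le3/\sqrt s$, where:

- $v_1$ is a multiple of $x-x^*$ of norm at most 1;
- $v_2\in K$;
- $v_3\in\Sigma_s$ has norm at most 1.

Then $w(V)+w(K)=O(\sqrt{D+s\log n})$. Lemma 6 therefore applies once $m/D$ and $d/\log n$ exceed large constants. Assume its conclusion, and assume that all probes succeed.

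We show by induction that $e_t\le3e_0$ and

$$e_{t+1}\le\Delta+\tfrac\epsilon4e_t+\zeta e_0.\tag{9}$$

In round $t$ we have $\max\{e_t,\zeta e_0\}\le\rho\le2\max\{e_t,\zeta e_0\}\le6e_0$. A replaced coordinate had error above $\rho/\sqrt s$, and it now has error at most $\rho/\sqrt s$. So at most $s$ coordinates are replaced, and $\|x-z'\|\le e_t$. Every other coordinate has error at most $3\rho/\sqrt s$. Thus
$$v=\frac{x-z'}\rho=\frac{x-x^*}\rho-2\cdot\frac{z_t-x^*}{2\rho}-2\cdot\frac{z'-z_t}{2\rho}\in V.$$
Lemma 6 gives $\langle p-x,u\rangle\le4\eta\rho$ for all $u\in K$.

Let $R=\|z_{t+1}-x^*\|$. Each coordinate of $p-z'$ is at most $\rho H$ in absolute value, so $R\le2\|p-x^*\|\le36H\sqrt n\,e_0$. If $R<\zeta e_0$, then (9) is immediate. Otherwise $(z_{t+1}-x^*)/R\in K$. Expanding $\|z_{t+1}-p\|^2\le\|x^*-p\|^2$ then gives
$$e_{t+1}^2-\Delta^2\le2\langle p-x,z_{t+1}-x^*\rangle\le8\eta\rho R\le8\eta\rho\,(e_{t+1}+\Delta).$$
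So $e_{t+1}\le\Delta+8\eta\rho$. This implies (9), and (9) implies $e_{t+1}\le3e_0$.

Iterating (9) gives $e_L\le(1+\epsilon/3)\Delta+3\zeta e_0\le(1+\epsilon)\Delta+n^{-c}\|x\|$. The theorem follows from (5). ∎

**Complexities.** An update touches $O(\log^2n)$ counters. Recovery makes $O(\log n)$ calls to $\Pi$ and uses $O(n\log^3n+m\log n)$ further arithmetic operations.

### 4.4 Optimality

It remains to show that regularity is necessary. The proof adds noise that has the same covariance as the points to be distinguished, so that no row can avoid it.

**Lemma 7.** *If some linear sketch with $D$ rows is $C$-accurate for $\mathcal M$, then $\mathcal M$ is $(D,126(C+1))$-regular.*

*Proof.* Take $N$ points of $\mathcal M$ at pairwise distances at least $r$, inside a ball of radius $R\ge r$ around a point $o$. Let $p$ be uniform among them. The matrix $S=\mathbf E(p-o)(p-o)^T$ has trace at most $R^2$.

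Put $\tau=r/(7(C+1)R)$, and let $x=p+\xi$ with independent noise $\xi\sim\mathcal N(0,\tau^2S)$. With probability at least $9/10$ we have $\|\xi\|\le\sqrt{10}\,\tau R$. If (2) also holds, then $\|\hat x-p\|\le(C+1)\|\xi\|<r/2$, which identifies $p$. Fix the matrix $\Phi$ and the decoder's coins so that $p$ is identified with probability at least $2/3-1/10$.

Let $q\le D$ be the rank of $\Phi S\Phi^T$. If $q=0$, the sketch is constant and so $N=1$. Otherwise, after an affine change of coordinates, the decoder sees $y_p+g\in\mathbb R^q$, where $\mathbf E\|y_p\|^2=q/\tau^2$.

By Markov's inequality, the observation lies in the ball of radius $\sqrt{20q}/\tau$ with probability at least $9/10$. This ball has volume at most $(40\pi e/\tau^2)^{q/2}$. The Gaussian density is at most $(2\pi)^{-q/2}$, and the $N$ decoding regions are disjoint. Therefore
$$\frac23-\frac15\le\frac1N\Big(\frac{\sqrt{20e}}\tau\Big)^q.$$
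This gives $N\le(18/\tau)^D$. ∎

Our main result now follows.

**Theorem 4.** *Let $\mathcal M\subseteq\mathbb R^n$ be any nonempty set, and suppose that some linear sketch with $D$ rows is $C$-accurate for it. Then a Count-Sketch of depth $O(\log^2n)$ achieves (3) for every $x$, with probability at least $1-1/n$, in each of the following settings:*

*(i) with $(1+\epsilon)D+O(\log^2n)$ counters and $C'=O(1)$;*

*(ii) with $O(D+\log^2n)$ counters and $C'=1+\epsilon$.*

*Proof.* By Lemma 7, $\mathcal M$ is $(D,126(C+1))$-regular, and so is its closure. For (i), apply Theorem 2(b) with $x^*=\Pi(x)$ and with $f$ equal to $0$ on the closure and $\infty$ elsewhere. For (ii), apply Theorem 3. ∎

In particular, the best sketch size for any family of biases is governed by one geometric quantity, the regularity exponent of $\mathcal B+\Sigma_k$.

### 4.5 Streaming Implementations

The sketch is an ordinary Count-Sketch, so updates and merges need no change.

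The model need not be refitted for every point query. Let $z$ be the iterate passed to Finish, and store it together with its counters in the query group. For a parametric model, $z$ can be stored through its parameters. Suppose that later updates, chosen independently of the hash functions, change at most $s$ coordinates and produce $x'$. Then $\mathrm{Err}_2^s(x'-z)\le\|x-z\|$, however large the changes are.

By Theorem 1, adding $z_i$ to the median estimate of $(x'-z)_i$ recovers $x'_i$ w.h.p. within the $\ell_\infty$ bound of (3). This takes $O(\log^2n)$ time, plus the time to evaluate $z_i$. So one fit serves all queries during the next $s$ updates. The fit itself uses time and working memory at least linear in $n$.

## 5. Examples

A volume argument shows that a subspace of dimension $q$ is $(q,3)$-regular. Hence a union of $N$ such subspaces, or of their translates, is $(q+\ln N,3)$-regular. This gives the first four rows of the table. Every size omits an additive $O(\log^2n)$, and every row has update time $O(\log^2n)$.

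| Bias family | Outliers | Counters | Decoder |
|---|---|---|---|
| Any subspace of dimension $q$ | $k$ | $(1+\epsilon)q+O(k\log n)$ | exhaustive |
| Any $q$ atoms of a dictionary of size $N$ | $k$ | $O(q\log N+k\log n)$ | exhaustive |
| Outputs of any $q$-bit compressor | $k$ | $O(q+k\log n)$ | exhaustive |
| Piecewise constant, $q$ unknown pieces | $k$ | $O((q+k)\log n)$ | dynamic programming |
| Incoherent dictionary of size $N$, $q$ atoms | $k$ | $O((q+k)\log(N+n))$ | convex programming |
| $a\times b$ matrices of rank $q$ | $0$ | $(3+\epsilon)q(a+b-q)$ | convex programming |

**Several bias values.** Chen and Zhang note that assigning one of two bias values to each coordinate takes $n$ bits. The obstacle disappears when the assignment has a short description. A vector with $q$ constant pieces and $k$ outliers has at most $q+2k$ pieces. The nearest vector with that many pieces is found by the standard dynamic program, so Theorem 3 gives a $(1+\epsilon)$-approximation in polynomial time.

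**Incoherent dictionaries.** Let $A$ have as columns the $N$ unit atoms and the $n$ standard basis vectors. Suppose that distinct columns have inner product at most $1/(8t)$ in absolute value, where $t=q+k$. Take $f(z)=\min\{\|a\|_1:Aa=z\}$, and let $x^*=Aa^*$ with $a^*$ $t$-sparse.

Every point of $\mathcal L-x^*$ equals $Ah$ for some $h$ with $\|a^*+h\|_1\le\|a^*\|_1$. This forces $\|h\|_1\le2\sqrt t\,\|h\|$, and hence
$$\|Ah\|^2\ge\|h\|^2-\frac{\|h\|_1^2}{8t}\ge\frac{\|h\|_1^2}{8t}.$$
Therefore $w(T(f,x^*))^2\le16t\ln(2(N+n))$, and Theorem 2(a) applies. Together with Section 4.5, this gives point queries in the dictionary setting raised in [11].

**Low rank.** For the nuclear norm, $w(T(f,x^*))^2\le3q(a+b-q)$ [9]. Theorem 2(a) gives the last row.

## 6. Conclusion

We have shown that richer biases need no new sketch. For every model, Count-Sketch matches the size of the best linear sketch up to a factor $1+\epsilon$ and $O(\log^2n)$ counters. It does so with $O(\log^2n)$ update time and without knowing the model.

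Our results are theoretical. We have run no experiments, and the constants in Theorem 2 are large. We do not know whether depth $O(\log n)$ suffices, or how much independence the hash functions need.
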